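\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\F{{\mathbb F}}
\def\z{{\bf z}}
\def\x{{\bf x}}
\def\dv{\operatorname{div}}
\def\CT{\operatorname{CT}}
\def\vol{\operatorname{vol}}
\def\sgn{\operatorname{sgn}}

\begin{document}

\title[A recursion for all contingency tables]{A Residue Recursion for all Contingency Tables and the Volume of the Birkhoff Polytope in Single Exponential Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a recursion for the multivariate generating function of the $m\times n$ nonnegative integer matrices with prescribed row and column sums. It has fewer than $3^{m+n}$ terms and no poles. It yields the number of these matrices, and the Ehrhart polynomial and volume of every transportation polytope, in time $2^{O(m+n)}$ times a polynomial in the binary length of the input. For the Birkhoff polytope $B_n$ this lowers the cost from $2^{O(n\log n)}$ to $2^{O(n)}$. Under the Exponential Time Hypothesis the bound for general margins is optimal up to the constant in the exponent. Under its randomized version, the generating function of $tB_n$ cannot be evaluated at arbitrary points in time $2^{o(n\log n)}$.
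\end{abstract}

\maketitle

\section{Introduction}

The \emph{Birkhoff polytope} $B_n$ consists of the nonnegative real $n\times n$ matrices whose rows and columns sum to one. The lattice points of $tB_n$ are the \emph{semi-magic squares}. De Loera, Liu and Yoshida \cite{DLY} wrote their generating function as a sum of $n!\,n^{n-2}$ rational functions, one for each permutation and arborescence, and deduced an exact formula for the volume of $B_n$. In this paper we replace that sum by a recursion of single exponential size. The recursion holds for all margins, and it leads to the volume in single exponential time.

Some notation is needed for the statement. For a polytope $P$ write
$$f(P,\z)=\sum_{M}\z^M,$$
the sum being over the lattice points of $P$. This is the \emph{multivariate generating function} (MGF) of $P$. If $P$ is integral, then $e(P,t)=f(tP,\mathbf 1)$ is its \emph{Ehrhart polynomial}, whose leading coefficient is the \emph{normalized volume} $\vol(P)$. The \emph{transportation polytope} $P(r,c)$ consists of the nonnegative $m\times n$ matrices with row sums $r$ and column sums $c$. We take $r$ and $c$ to be positive integer vectors with equal sums, since zero rows and columns can be deleted.

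Label the columns $1,\dots,n$ and the rows $n+1,\dots,n+m$, and let $V$ be the set of labels. A matrix entry is an edge $e$ from its row $e^-$ to its column $e^+$, and it carries a variable $z_e$. Let $b\in\Z^V$ equal $r$ on the rows and $-c$ on the columns, and put $b(B)=\sum_{v\in B}b_v$. A \emph{split} of a set $S\subseteq V$ is a partition $S=A\sqcup B$ with the smallest element of $S$ in $A$ and the second smallest in $B$. It is \emph{admissible} if $b(B)\ge0$. Let $E(A,B)$ be the set of edges joining $A$ and $B$, in either direction.

Let $g$ be a Laurent polynomial in variables $x_v$, $v\in S$, with coefficients in $\Z[\z^{\pm1}]$. Set
\begin{equation}\label{J}
J_{A,B}\,g=\bigl(\CT_{u=0}-\CT_{u=\infty}\bigr)
\Biggl[\,g\prod_{e\in E(A,B)}\frac1{1-z_ex_{e^-}/x_{e^+}}\Biggr]_{x_v\mapsto ux_v\ (v\in B)},
\end{equation}
where $\CT$ is the constant term of the Laurent expansion in $u$ at the indicated point. Only geometric series occur, so $J_{A,B}\,g$ is again a Laurent polynomial. Define $\Z[\z^{\pm1}]$-linear functionals $\Phi_S$, with values in $\Z[\z^{\pm1}]$, by $\Phi_{\{v\}}(g)=g|_{x_v=1}$ and
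\begin{equation}\label{rec}
\Phi_S=\sum_{(A,B)\text{ admissible split of }S}(\Phi_A\otimes\Phi_B)\circ J_{A,B}\qquad(|S|\ge2).
\end{equation}
Altogether these equations have fewer than $3^{m+n}$ terms.

\begin{thm}\label{main}
For all margins $r,c$ and every positive integer $t$,
$$f(tP(r,c),\z)=\Phi_V(\x^{-tb}).$$
\end{thm}

As there are no denominators in $\z$, we may put $\z=\mathbf 1$ in every term. We will see that each $\Phi_S$ is then needed only on a lattice of symmetric polynomials of rank less than $14^{m+n}$. Throughout, $L$ is the binary length of the input, time is measured in bit operations, and logarithms are to base $2$.

\begin{thm}\label{time}
The number of lattice points, the Ehrhart polynomial and the normalized volume of $P(r,c)$ can be computed deterministically in time $2^{O(m+n)}L^{O(1)}$. In particular, all coefficients of $e(B_n,t)$, including $\vol(B_n)$, can be computed in time $2^{O(n)}$.
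\end{thm}

For $B_n$ the recursion collapses to an explicit formula with $O(n^4)$ terms (Corollary \ref{birk}). One might hope to lower the exponent in Theorem \ref{time}, or to keep it while leaving $\z$ arbitrary. The next result rules out both, assuming the Exponential Time Hypothesis (ETH) and its randomized version.

\begin{thm}\label{lower}
\begin{enumerate}
\item Under ETH there is $\delta>0$ such that neither the number of lattice points nor the volume of $P(r,c)$ can be computed in time $2^{\delta(m+n)}L^{O(1)}$, even for $m=2$.
\item Under randomized ETH there is $\delta>0$ such that no algorithm, given $n$, $t$, a prime $p$ and $\z\in\F_p^{n\times n}$, computes $f(tB_n,\z)$ in time $2^{\delta n\log n}L^{O(1)}$.
\item Unconditionally, let $n\ge2$ and suppose that for all $t\ge1$
$$f(tB_n,\z)=\sum_{i=1}^K\frac{\z^{ta_i}\,p_i(\z)}{\prod_{j=1}^s(1-\z^{b_{i,j}})},$$
with Laurent polynomials $p_i$ and integer vectors $a_i$ and $b_{i,j}\ne0$, all independent of $t$. Then $K\ge n!\,(n-1)!/s$.
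\end{enumerate}
\end{thm}

By part (3), a formula of the shape used in \cite{DLY}, with polynomially many factors in each denominator, can be shorter than theirs by at most a factor $2^{O(n)}$. So a single exponential bound requires a different shape.

We now compare these results with earlier work. Liu \cite{Liu} extended the formula of \cite{DLY} to all transportation polytopes by a perturbation, again with one term for each tree. Beck and Pixton \cite{BeP} used iterated residues to obtain $\vol(B_n)$ for $n\le10$. Jiang, Xin, Zhang and Zhong \cite{JXZZ} recently computed $e(B_n,t)$ for $n\le14$. They sum over multisets of $n$ roots of unity of order up to about $n^2/2$, and there are $2^{\Theta(n\log n)}$ of these. For general margins, DeSalvo \cite{DeS} gives a recursion over binary digits with up to $n^mm^{n-1}$ states per digit. To our knowledge, no bound better than $2^{O(n\log n)}$ was known for $\vol(B_n)$, or for counting $n\times n$ tables with binary margins. Our gain is asymptotic: the constants are large, and we report no new numerical values.

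Several ingredients of the proof are known. The tree formula of Lemma \ref{trees} is a form of results in \cite{BrV,SV,Liu}. A single term of \eqref{rec} is a weighted case of Paradan's wall-crossing formula \cite{Par,BoV}, and unfolding \eqref{rec} gives iterated residues like those of \cite{BDV}. Carrying symmetric functions across a wall is familiar from quiver theory \cite{KS,Joy}. What we add is an arrangement of the wall crossings in which each subproblem depends only on a subset of $V$, and a compression of each subproblem to single exponential size.

Section \ref{back} collects background on flows and trees. Section \ref{secrec} proves Theorem \ref{main}, and Section \ref{secone} proves Theorem \ref{time}. Section \ref{secbirk} spells out the formula for $B_n$. Section \ref{seclow} contains the lower bounds. Section \ref{secapp} treats faces of $B_n$ and Littlewood--Richardson coefficients.

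\section{Background}\label{back}

\subsection*{Networks and perturbations}
A \emph{network} is a connected directed multigraph $G=(V,E)$ on $V=\{1,\dots,N\}$ in which every edge $e$ goes from a larger vertex $e^-$ to a smaller vertex $e^+$. Put $q=|E|$, and let $E(S)$ be the edge set of the induced subgraph $G[S]$. A \emph{flow} is a vector $y\in\R^E$. Its divergence $(\dv y)_v$ is the outflow minus the inflow at $v$. For $b\in\Z^V$ with $b(V)=0$, let
$$P(b)=\{y\ge0:\dv y=b\}.$$
This is an integral polytope, possibly empty, with at most $(1+\|b\|_1)^q$ lattice points. Transportation polytopes come from complete bipartite networks.

\begin{defn}\label{pert}
A \emph{perturbation} of $b$ is a vector $\theta=b+\dv\epsilon$, with $\epsilon\in[0,1)^E$ rational, such that $\theta(C)\ne0$ for every nonempty $C\subseteq V\setminus\{1\}$.
\end{defn}

We use two perturbations.
\begin{itemize}
\item[(a)] In any network, put $\epsilon=2^{-i}$ on the $i$-th edge. Since $G$ is connected, $0<|(\dv\epsilon)(C)|<1$ for every $C$ as above.
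\item[(b)] For $P(r,c)$, put $\epsilon=1/(m+1)$ on the edges into vertex $1$, and $\epsilon=0$ elsewhere. If $C$ contains $i$ rows, then $\theta(C)=b(C)+i/(m+1)$. If $i=0$, then $b(C)<0$. Hence $\theta(C)\neq0$, and $\theta(C)>0$ exactly when $b(C)\ge0$.
\end{itemize}

\subsection*{Trees and generating functions}
Fix a perturbation $\theta$, and let $T$ be a spanning tree of $G[S]$. For $e\in T$, let $B_e$ be the vertex set of the component of $T-e$ that misses $\min S$. Put $\eta_e=1$ if $e^-\in B_e$, and $\eta_e=-1$ otherwise. There is a unique flow on $T$ with divergence $\theta_v$ at every $v\in S\setminus\{\min S\}$. Its value on $e$ is $\eta_e\theta(B_e)\ne0$. We call $T$ \emph{feasible} if all these values are positive.

Define Laurent monomials $x^T_v$ in $\z$ by $x^T_{\min S}=1$ and $z_ex^T_{e^-}=x^T_{e^+}$ for $e\in T$. Put $k_e(\x)=(1-z_ex_{e^-}/x_{e^+})^{-1}$ and
$$\Psi_S(g)=\sum_{T\text{ feasible}}g(\x^T)\prod_{e\in E(S)\setminus T}k_e(\x^T).$$
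For $S=V$, let $y^T$ be the integer flow on $T$ with divergence $b$. For $e\notin T$, let $C(T,e)$ be the flow of divergence zero on $T+e$ with value $1$ on $e$.

We use Brion's theorem: as a rational function, the MGF of a rational polytope is the sum of the MGFs of the supporting polyhedra at its vertices (see \cite{BP}).

\begin{lem}\label{trees}
We have
$$f(P(b),\z)=\sum_{T\text{ feasible}}\z^{y^T}\prod_{e\notin T}\frac1{1-\z^{C(T,e)}}=\Psi_V(\x^{-b}).$$
\end{lem}

\begin{proof}
The polytope $P'=\{y\ge-\epsilon:\dv y=b\}=P(\theta)-\epsilon$ has the same lattice points as $P(b)$. A point of $P(\theta)$ is a vertex exactly when its support is a forest. The sum of $\theta$ over each component of this forest is zero, so by Definition \ref{pert} the forest is a spanning tree. Thus the vertices correspond to the feasible trees.

The supporting polyhedron of $P'$ at $T$ is given by $\dv y=b$ and $y_e\ge-\epsilon_e$ for $e\notin T$. Its lattice points are $y^T+\sum_{e\notin T}\Z_{\ge0}\,C(T,e)$. Brion's theorem gives the first equality.

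For the second, substitute $\x=\x^T$ in $\prod_e(z_ex_{e^-}/x_{e^+})^{y_e}=\z^y\x^{\dv y}$. Taking $y=y^T$ gives $\z^{y^T}=(\x^T)^{-b}$. Taking $y=C(T,e)$ gives $\z^{C(T,e)}=z_ex^T_{e^-}/x^T_{e^+}$.
\end{proof}

\subsection*{Complexity hypotheses}
ETH asserts that, for some $\delta>0$, 3-SAT in $\nu$ variables cannot be decided in time $2^{\delta\nu}$. Randomized ETH asserts the same for bounded-error randomized algorithms. \textsc{Subset Sum} asks whether some subset of given positive integers $w_1,\dots,w_\nu$ has a given sum $W$. By the sparsification lemma \cite{IPZ} and the standard reduction \cite{CLRS}, each hypothesis gives a $\delta_0>0$ such that the corresponding algorithms cannot solve \textsc{Subset Sum} with $O(\nu)$-bit numbers in time $2^{\delta_0\nu}$.

\section{A recursion for the MGF}\label{secrec}

We work in an arbitrary network with a perturbation $\theta$. A split $(A,B)$ is now called admissible if $\theta(B)>0$, and $\Phi_S$ is defined by \eqref{J} and \eqref{rec}. Since $1\notin B$, this agrees with the introduction for perturbation (b). Our aim is to show that $\Phi_S=\Psi_S$.

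\subsection{Step 1: Crossing walls}
Let $a<a'$ be the two smallest elements of $S$. Let $T$ be a spanning tree of $G[S]$, and let $\Pi$ be its path from $a$ to $a'$. The edges $e\in\Pi$ are exactly those for which $(S\setminus B_e,B_e)$ is a split. Brackets around a statement denote its indicator.

\begin{lem}\label{wall}
We have
$$[T\text{ feasible}]=\sum_{e\in\Pi}\eta_e\,[\theta(B_e)>0]\,[\text{both components of }T-e\text{ are feasible}].$$
\end{lem}

\begin{proof}
For $s\ge0$, let $y(s)$ be the flow on $T$ with divergence $\theta_{a'}-s$ at $a'$ and $\theta_v$ at every $v\ne a,a'$. Then $y_e(s)=\eta_e(\theta(B_e)-s)$ for $e\in\Pi$, and the other values are nonzero constants. Let $\chi(s)$ be the indicator that $y(s)$ is positive on all of $T$, so that $\chi(0)=[T\text{ feasible}]$. The edge of $\Pi$ at $a$ points into $a$, because $a=\min S$. It has $\eta_e=1$, so $\chi(s)=0$ for large $s$.

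The function $\chi$ can jump only at a point $s=\theta(B_e)>0$ with $e\in\Pi$. There $y_e(s)=0$. The smallest vertices of the two components of $T-e$ are $a$ and $a'$, so $y(s)$ restricts to the two flows that define their feasibility. In particular no other value of $y(s)$ vanishes. As $s$ increases through this point, $\chi$ decreases by $\eta_e$ if both components are feasible, and is unchanged otherwise. Adding the jumps proves the lemma.
\end{proof}

\subsection{Step 2: Summing over a cut}
The next lemma combines all edges of a cut into one operator.

\begin{lem}\label{cut}
Let $(A,B)$ be a split, and let $T_A,T_B$ be spanning trees of $G[A],G[B]$. Write $T_e=T_A\cup T_B\cup\{e\}$. Then
$$(J_{A,B}\,g)(\x^{T_A},\x^{T_B})=\sum_{e\in E(A,B)}\eta_e\,g(\x^{T_e})\prod_{e'\in E(A,B)\setminus\{e\}}k_{e'}(\x^{T_e}).$$
\end{lem}

\begin{proof}
Let $R(u)$ be the value of $g\prod_{e\in E(A,B)}k_e$ at $(\x^{T_A},u\x^{T_B})$. The left side is the sum of the residues of $R(u)\,du/u$ at $0$ and $\infty$. It is therefore minus the sum of the other residues.

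The factor $k_e$ has its pole at the point $u_e$ where $(\x^{T_A},u_e\x^{T_B})=\x^{T_e}$. These points are distinct, since $u_e$ involves $z_e$ and no other variable of the cut. The factor equals $(1-(u/u_e)^{\eta_e})^{-1}$, so its product with $du/u$ has residue $-\eta_e$ at $u_e$.
\end{proof}

\subsection{Step 3: The recursion}

\begin{thm}\label{net}
In any network, $\Phi_S=\Psi_S$ for every nonempty $S$. Consequently $f(P(b),\z)=\Phi_V(\x^{-b})$.
\end{thm}

\begin{proof}
This is clear for $|S|=1$. Otherwise, write $\Psi_S(g)$ as a sum over all spanning trees, using Lemma \ref{wall} for the indicator of feasibility. A pair $(T,e)$ that contributes is the same thing as an admissible split $(A,B)$, feasible trees $T_A$ and $T_B$, and an edge $e\in E(A,B)$.

The factors $k_{e'}$ with $e'\in E(A)\cup E(B)$ do not change when the variables of $B$ are scaled. So they may be evaluated at $\x^{T_A}$ and $\x^{T_B}$. By Lemma \ref{cut}, summing over $e$, $T_A$ and $T_B$ gives $(\Psi_A\otimes\Psi_B)(J_{A,B}\,g)$. Hence $\Psi_S$ satisfies \eqref{rec}. The last assertion follows from Lemma \ref{trees}.
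\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Theorem \ref{net} to $tb$ with perturbation (b). The admissibility condition $tb(B)\ge0$ does not depend on $t$.
\end{proof}

\section{Counting lattice points in single exponential time}\label{secone}

In this section $\z=\mathbf1$ and $X_v=x_v-1$. For $v\in S$ put
$$\beta_S(v)=-b_v+\#\{\text{edges from }V\setminus S\text{ to }v\},$$
and define
$$\varphi_S(g)=\Phi_S(\x^{\beta_S}g),\qquad d_S=|E(S)|-|S|+1.$$
Then $\varphi_{\{v\}}$ is evaluation at $X_v=0$, and $\varphi_V(1)$ is the number of lattice points of $P(b)$.

For a split $(A,B)$, let $\kappa=|E(A,B)|$, let $\kappa'$ be the number of edges directed from $B$ to $A$, and let $\gamma=\sum_{v\in B}\beta_B(v)-1$. With a new variable $w$, put
$$X'_v=w+(1+w)X_v\quad(v\in B),\qquad
\Delta=\prod_{\{v,v'\}\in E(A,B)}(X'_{v'}-X_v).$$
The product has one factor for each edge of the cut, with ends $v\in A$ and $v'\in B$. We expand $1/\Delta$ in $\Z((w))[[X]]$, and write $[w^{-1}]$ for the coefficient of $w^{-1}$.

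\begin{lem}\label{local}
If $g$ vanishes to order greater than $d_S$ at $X=0$, then $\varphi_S(g)=0$. Thus $\varphi_S$ extends to power series in $X$. Moreover, for $|S|\ge2$,
\begin{equation}\label{loc}
\varphi_S(g)=\sum_{(A,B)\text{ admissible}}(-1)^{\kappa'+1}(\varphi_A\otimes\varphi_B)\left([w^{-1}]\,\frac{(1+w)^{\gamma}\,g(X_A,X'_B)}{\Delta}\right).
\end{equation}
\end{lem}

\begin{proof}
We use induction on $|S|$, the case $|S|=1$ being clear. Write $k_e=x_{e^+}/(x_{e^+}-x_{e^-})$. The numerators of the factors in the cut turn $\x^{\beta_S}$ into $\x_A^{\beta_A}\x_B^{\beta_B}$. After the substitution $x_v\mapsto ux_v$ on $B$, with $u=1+w$, their denominators multiply to $(-1)^{\kappa'}\Delta$.

For $\x$ near $\mathbf 1$, all poles in $u$ other than $0$ and $\infty$ lie in the disc $|w|<1/2$. The residue theorem gives
$$J_{A,B}(\x^{\beta_S}g)=(-1)^{\kappa'+1}\x_A^{\beta_A}\x_B^{\beta_B}\cdot\frac1{2\pi i}\oint_{|w|=1/2}\frac{(1+w)^\gamma g(X_A,X'_B)}{\Delta}\,dw.$$
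Expand the integrand as a Taylor series in $X$. Each coefficient has no pole in the disc except at $w=0$, so the integral extracts $[w^{-1}]$. By induction, $\varphi_A\otimes\varphi_B$ kills everything of order greater than $d_A+d_B$, and so it can be applied to this Taylor series. This proves \eqref{loc}.

Now give $w$ and every $X_v$ degree one. All monomials of $1/(X'_{v'}-X_v)$ have degree at least $-1$. If $g$ has order greater than $d_S$, the coefficient of $w^{-1}$ in \eqref{loc} therefore has order greater than $d_S-\kappa+1=d_A+d_B$. Hence every term vanishes.
\end{proof}

There are still $2^{\Theta(n\log n)}$ monomials of degree at most $d_V$ in the case of $B_n$. However, the margins and the directions of the edges enter a term of \eqref{loc} only through a sign, the integer $\gamma$, and the functionals $\varphi_A,\varphi_B$. The polynomial $\Delta$ keeps the symmetry of the underlying graph, even when all margins are different.

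\begin{defn}
A partition $V=V_1\sqcup\dots\sqcup V_k$ is \emph{homogeneous} if the number of edges joining two distinct vertices, in either direction, depends only on their blocks. We put $\Omega=N!/(|V_1|!\cdots|V_k|!)$.
\end{defn}

Let $\Lambda_S$ be the ring of integer polynomials in $X_v$, $v\in S$, that are symmetric in each set $S\cap V_i$. The monomials in the elementary symmetric polynomials of these sets form a homogeneous $\Z$-basis of $\Lambda_S$.

\begin{lem}\label{size}
The number of basis elements of $\Lambda_S$ of degree at most $q$ is at most $M=\exp(q/N)\,(2\exp(1))^N\,\Omega$.
\end{lem}

\begin{proof}
For $0<y<1$ this number is at most $y^{-q}\prod_i\prod_{j=1}^{|V_i|}(1-y^j)^{-1}$. Take $y=\exp(-1/N)$, so that $1-y^j\ge j/(2N)$ for $j\le N$. The bound becomes $\exp(q/N)(2N)^N/\prod_i|V_i|!$. Finally, $N^N\le\exp(N)\,N!$.
\end{proof}

\begin{thm}\label{gen}
Given a network, a homogeneous partition and a vector $b$, the number of lattice points and the Ehrhart polynomial of $P(b)$ can be computed in time $(2^{N+q/N}\Omega)^{O(1)}L^{O(1)}$.
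\end{thm}

\begin{proof}
Use perturbation (a). Choose the least $\ell$ with $2^\ell>(1+\|b\|_1)^q$, and work modulo $2^\ell$. For every $S$, in order of increasing size, we tabulate $\varphi_S$ on the basis elements of $\Lambda_S$ of degree at most $q$. The entry $\varphi_V(1)$ then determines the count.

Consider one basis element $g$ and one split $(A,B)$. Let $R$ be the quotient of $\Lambda_A\otimes\Lambda_B$ by $2^\ell$ and by all terms of degree greater than $q$. It has an explicit monomial basis of size at most $M^2$, and a product in $R$ costs $M^{O(1)}\ell^{O(1)}$. Since $d_A+d_B\le q$, the functional $\varphi_A\otimes\varphi_B$ modulo $2^\ell$ factors through $R$. Its values on the basis are products of entries already tabulated. It remains to compute its argument in \eqref{loc} as an element of $R$.

For each block put $h_i=|B\cap V_i|$, and form
\begin{align*}
p_i(Y)&=\prod_{v\in A\cap V_i}(Y-X_v),\\
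p'_i(Y)&=\prod_{v\in B\cap V_i}(Y-X'_v)=\sum_{j=0}^{h_i}(-1)^j\,\mathsf e_j\,(1+w)^j(Y-w)^{h_i-j},
\end{align*}
where $\mathsf e_j$ is the $j$-th elementary symmetric polynomial in the $X_v$ with $v\in B\cap V_i$. Both are explicit elements of $R[w][Y]$. Up to sign, the coefficients of $p_ip'_i$ are the images of the generators of $\Lambda_S$. So at most $q$ further multiplications give $g(X_A,X'_B)\in R[w]$.

By homogeneity, $\Delta$ is a product of powers of the resultants of the pairs $(p'_j,p_i)$. Each resultant is a Sylvester determinant of size at most $N$. Expansion by minors computes it without division in $O(N2^N)$ operations in $R[w]$.

Write $\Delta=w^\kappa+D$. The coefficients of $D$ have no constant term in $X$, so $D^{q+1}=0$ in $R[w]$ and
$$\Delta^{-1}=\sum_{j=0}^q(-D)^jw^{-\kappa(j+1)}.$$
To extract $[w^{-1}]$ we now need only the integers $\binom\gamma j$ with $j<q(q+1)$. These are computable in time $L^{O(1)}$. All powers of $w$ that occur are polynomially bounded in $N+q$.

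There are fewer than $3^N$ splits and at most $M$ elements $g$ for each. Lemma \ref{size} gives the stated time. For the Ehrhart polynomial, which has degree at most $q$, count the lattice points of $P(tb)$ for $t=1,\dots,q+1$ and interpolate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{time}]
The partition into rows and columns is homogeneous. Here $N=m+n$, $q/N\le N/4$ and $\Omega\le2^N$, so that $M<14^N$. Apply Theorem \ref{gen}.
\end{proof}

\section{The Ehrhart polynomial of the Birkhoff polytope}\label{secbirk}

For $tB_n$ the subsets can be replaced by their sizes. We define functionals $\varphi_{i,j}$, for $0\le i\le n$ and $1\le j\le n$, on polynomials that are symmetric in $i$ row variables and in $j$ column variables. Let $\varphi_{i,1}$ be evaluation at $0$. For $j\ge2$ let
\begin{multline}\label{bn}
\varphi_{i,j}(g)=\sum_{l=1}^{j-1}\sum_{k=l}^{i}(-1)^{k(j-l)+1}\binom ik\binom{j-2}{l-1}\\
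\times(\varphi_{i-k,j-l}\otimes\varphi_{k,l})\left([w^{-1}]\,\frac{(1+w)^{(l-k)t+l(n-k)-1}\,g(X_A,X'_B)}{\Delta}\right).
\end{multline}
Here $B$ consists of $k$ of the rows and $l$ of the columns, and $A$ consists of the rest. The polynomial $\Delta$ is the product of $X'_{v'}-X_v$ over the pairs $v\in A$, $v'\in B$ made of one row and one column.

\begin{cor}\label{birk}
The Ehrhart polynomial of $B_n$ is $e(B_n,t)=\varphi_{n,n}(1)$. Its coefficient of $t^{(n-1)^2}$ is $\vol(B_n)$.
\end{cor}

\begin{proof}
Use perturbation (b). We claim that $\varphi_S$ agrees with $\varphi_{i,j}$ on symmetric polynomials whenever $S$ has $i$ rows and $j\ge1$ columns. If $j=1$, then $G[S]$ is a feasible star, and the claim follows from Theorem \ref{net}.

If $j\ge2$, the two smallest elements of $S$ are columns. So there are $\binom ik\binom{j-2}{l-1}$ splits in which $B$ has $k$ rows and $l$ columns. They are admissible exactly when $k\ge l$. They have $\kappa'=k(j-l)$ and $\gamma=-kt+l(t+n-k)-1$. By induction, \eqref{loc} becomes \eqref{bn}.
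\end{proof}

\begin{ex}
Let $n=3$. In $\varphi_{3,3}(1)$ the terms $(k,l)=(1,1)$, $(3,1)$ and $(2,2)$ vanish. The term $(2,1)$ is $-3[w^4](1+w)^{-t}=-3\binom{t+3}4$. The term $(3,2)$ is
$$\sum_{d=0}^2\binom{t+2}{d+2}\varphi_{3,2}(h_d),$$
where $h_d$ is the complete symmetric polynomial in the three row variables. A second use of \eqref{bn} gives $\varphi_{3,2}(h_0)=\binom{t+2}2$ and $\varphi_{3,2}(h_1)=\varphi_{3,2}(h_2)=0$. Hence
$$e(B_3,t)=\binom{t+2}2^2-3\binom{t+3}4.$$
This takes the familiar values $6,21,55$ at $t=1,2,3$, and it gives $\vol(B_3)=1/8$.
\end{ex}

\section{Lower bounds}\label{seclow}

\subsection{Tables with two rows}
The first argument is a quantitative variant of the $\#$P-hardness proof of Dyer, Kannan and Mount \cite{DKM}.

\begin{proof}[Proof of Theorem \ref{lower}(1)]
Take a \textsc{Subset Sum} instance with $\nu\ge2$, and fix $0\le k\le\nu$. Let $N_k$ be the number of solutions with $k$ elements. Put $a_j=(\nu+1)w_j+1$ and $a=(\nu+1)W+k$. These solutions are exactly the sets $S$ with $a(S):=\sum_{j\in S}a_j=a$.

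The number of $2\times\nu$ tables with column sums $a_j-1$ and first row sum $\rho$ is $T(\rho)=[y^\rho]\prod_j(1-y^{a_j})/(1-y)^\nu$. Therefore
$$\sum_{i=0}^\nu(-1)^i\binom\nu iT(a-i)=[y^a]\prod_j(1-y^{a_j})=(-1)^kN_k.$$

For volumes, take column sums $c_j=(\nu+1)a_j$. By inclusion--exclusion, the normalized volume for first row sum $0<\rho<\sum c_j$ is
$$U(\rho)=\frac1{(\nu-1)!}\sum_S(-1)^{|S|}\bigl(\rho-(\nu+1)a(S)\bigr)_+^{\nu-1}.$$
This expression vanishes for other $\rho$. The $\nu$-th backward difference of $y_+^{\nu-1}$ is $1$ at $y=1$, and it is $0$ for $y\le0$ and for $y\ge\nu$. So the $\nu$-th backward difference of $U$ at $(\nu+1)a+1$ is $(-1)^kN_k/(\nu-1)!$.

In either case, $O(\nu^2)$ evaluations with $m+n=\nu+2$ decide the instance. Any $\delta<\delta_0$ would contradict ETH.
\end{proof}

\subsection{Evaluation at an arbitrary point}
We detect a single pole of the tree formula by comparing $t=p$ with $t=1$. Let $\z\in\F_p^{n\times n}$ have nonzero diagonal. Suppose that the bipartite network $G$ formed by its nonzero entries is connected. A cycle of $G$ gives an alternating $(0,\pm1)$-matrix $C$, defined up to sign. Call the cycle \emph{singular} if $\z^C=1$. We identify permutations with their matrices and write $I$ for the identity.

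\begin{lem}\label{fermat}
If no cycle is singular, then $f(pB_n,\z)=f(B_n,\z)$. If the only singular cycle is $\tau-I$ for an $n$-cycle $\tau$, then $f(pB_n,\z)\ne f(B_n,\z)$.
\end{lem}

\begin{proof}
Let $b$ be $1$ on the rows and $-1$ on the columns. Apply Lemma \ref{trees} to $G$ and $tb$, with perturbation (a). Since $|(\dv\epsilon)(C)|<1$ for all vertex sets $C$, the feasible trees are the same for all $t\ge1$. For the same reason, the flow on a feasible tree $T$ with divergence $b$ is nonnegative, and so it is a permutation matrix $\sigma_T$. The term of $T$ is
$$\z^{t\sigma_T}\prod_{e\notin T}(1-\z^{C(T,e)})^{-1}.$$

Let $\mathcal O$ be the ring of quotients of integer Laurent polynomials whose denominator is nonzero at the given point. If $T$ has no singular fundamental cycle, its term lies in $\mathcal O$. It takes the same value for $t=1$ and $t=p$, because $z_e^p=z_e$. This proves the first statement.

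For the second, let $Z$ be the singular cycle. It passes through all $2n$ vertices, so the remaining terms come from the feasible trees contained in $Z$. Take $t=2$. The flows on $Z$ with divergence $\theta$ form a line in the direction $\tau-I$. This line contains a positive flow: add to $I+\tau$ the flow with divergence $\dv\epsilon$ on a spanning path of $Z$, whose values lie in $(-1,1)$. The nonnegative part of the line is thus a segment, and its two endpoints give exactly the feasible trees in $Z$. One tree, $T_0$, omits an edge of $\tau$ and has $\sigma_{T_0}=I$. The other, $T_1$, omits an edge of $I$ and has $\sigma_{T_1}=\tau$.

Put $\zeta=\z^{\tau-I}$ and $\Pi_i=\prod_{e\notin Z}(1-\z^{C(T_i,e)})^{-1}$. Both $\Pi_i$ are units of $\mathcal O$. Each $C(T_0,e)-C(T_1,e)$ is an integer multiple of $\tau-I$, so $(\Pi_0-\Pi_1)/(1-\zeta)\in\mathcal O$. The two terms add up to
$$\z^{tI}\left(\frac{\Pi_0}{1-\zeta}+\frac{\zeta^t\,\Pi_1}{1-\zeta^{-1}}\right)=\z^{tI}\left(\frac{\Pi_0-\Pi_1}{1-\zeta}+\Pi_1(1+\zeta+\dots+\zeta^t)\right).$$
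At the given point $\zeta=1$. Hence $f(pB_n,\z)-f(B_n,\z)=(p-1)\z^I\Pi_1\ne0$.
\end{proof}

The next proof begins by packing about $n\log n$ binary choices into one permutation, an idea used by Soca{\l}a \cite{Soc}. We also use the isolation lemma \cite{MVV}: if the elements of an $s$-element set get independent uniform weights in $\{1,\dots,2s\}$, then any nonempty family of subsets has a unique lightest member with probability at least $1/2$.

\begin{proof}[Proof of Theorem \ref{lower}(2)]
Take a \textsc{Subset Sum} instance with $\nu$ large. Divide the items into $k=\lceil\nu/h\rceil$ groups of size $h=\lfloor\frac12\log\nu\rfloor$, padding with zeros. A subset selects in each group one of $2^h\le\sqrt\nu$ patterns. We try all multisets of $k$ patterns. There are at most $(k+1)^{\sqrt\nu}=2^{o(\nu)}$ of them.

For a given multiset, let $K$ be the complete bipartite digraph with the $k$ groups on one side, the $k$ patterns on the other, and arcs in both directions. An arc from a group to a pattern has as its weight the sum of the selected items. The reverse arcs have weight zero. The weights of the Hamiltonian cycles of $K$ are exactly the subset sums realized with this multiset.

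Draw isolating weights for the arcs, and let $R=k^{O(1)}$ exceed their total. Multiply the old weights by $R$, add the isolating weights, and call the results $a_e$. Try all targets $a=RW+s$ with $0\le s<R$. If the instance has no solution, no Hamiltonian cycle ever has weight $a$. If it has one, then with probability at least $1/2$ some trial has exactly one Hamiltonian cycle of weight $a$. It suffices to distinguish these two situations.

Fix a vertex $v_0$ of $K$. Let $H$ be the digraph on the $n=4k$ vertices $(v,i)$, $i\in\{1,2\}$, in which each arc $e=(v,v')$ of $K$ has two lifts $e_1,e_2$. The lift $e_i$ goes from $(v,i)$ to $(v',i)$ if $v'\ne v_0$, and to $(v_0,3-i)$ if $v'=v_0$. Number the vertices of $H$ by $1,\dots,n$, so that its arcs are off-diagonal matrix positions. With indeterminates $y_e$, $d_1,\dots,d_{n-1}$ and $\xi$, put
$$z_{e_1}=y_e\xi^{a_e},\qquad z_{e_2}=y_e^{-1},\qquad z_{i,i}=d_i\ \ (i<n),\qquad z_{n,n}=\frac{\xi^a}{d_1\cdots d_{n-1}}.$$
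All other entries are zero. A Hamiltonian cycle of $K$ lifts to a Hamiltonian cycle $\tau$ of $H$, so the bipartite network $G$ is connected. If the cycle of $K$ has weight $a$, then $\z^{\tau-I}=1$ identically.

Conversely, let $C$ be a cycle of $G$ with $\z^C=1$ identically. The exponents of the $d_i$ show that all diagonal entries of $C$ are equal. Suppose they are zero. The edges $e_1$ and the edges $e_2$ form vertex-disjoint subgraphs of $G$, so $C$ lies in one of them. Then some $y_e$ has a nonzero exponent, a contradiction.

So we may assume that the diagonal entries are $-1$. Then $C=\tau-I$ for a Hamiltonian cycle $\tau$ of $H$. The exponents of the $y_e$ show that $\tau$ contains $e_1$ exactly when it contains $e_2$. Thus $\tau$ is the full lift of a cycle cover of $K$. A cycle avoiding $v_0$ would lift to two separate cycles, so the cover is a Hamiltonian cycle. The exponent of $\xi$ shows that its weight is $a$.

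Now find a prime $p$ with $\nu^2$ bits, in randomized polynomial time, and give the indeterminates independent uniform values in $\F_p^*$. A monomial $\z^C$ that is not identically $1$ has exponents of size $2^{O(\nu)}$. It therefore takes the value $1$ with probability at most $2^{O(\nu)}/(p-1)$. There are at most $3^{n^2}=2^{o(\nu^2)}$ cycles. So, with probability $1-o(1)$, no further cycle becomes singular in any trial. Lemma \ref{fermat} then distinguishes the two situations with two evaluations.

Since $n\log n\le(8+o(1))\nu$, an algorithm as in the statement would solve \textsc{Subset Sum} with bounded error in time $2^{(8\delta+o(1))\nu}$, after the usual repetitions. This is impossible for $8\delta<\delta_0$.
\end{proof}

The order $n\log n$ is attained by the recursion of \cite{DeS} with weights inserted. Write a table as $M_0+2M_1$, with $M_0$ a $(0,1)$-matrix, and recurse on $M_1$ with the weights $z_e^2$. Each of the $O(\log(t+1))$ levels has at most $(n+1)^{2n}$ margin vectors. The transition weights are the coefficients of $\prod_{i,j}(1+z_{i,j}x_iy_j)$, which has at most $(n+1)^{2n}$ terms.

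\subsection{Sums of rational functions}

\begin{proof}[Proof of Theorem \ref{lower}(3)]
The sequences $t\mapsto\z^{ta}$ are linearly independent over the field of rational functions. Compare the given formula with Brion's. For each permutation $\sigma$, the terms with $a_i=\sigma$, without their factor $\z^{t\sigma}$, must add up to $f(C_\sigma,\z)$, where $C_\sigma$ is the supporting cone at $\sigma$.

The cone $C_\sigma$ has $(n-1)!$ pairwise nonparallel extreme rays $\rho=\tau-\sigma$ for which $\sigma^{-1}\tau$ is an $n$-cycle. Fix one. The real vectors $y\in\rho^\perp$ that are negative on all other extreme rays form a nonempty open subset of $\rho^\perp$. Let $y'$ tend to such a $y$ while staying negative on every ray. Then
$$f(C_\sigma,\exp y')\ge\sum_{k\ge0}\exp(k\langle y',\rho\rangle)\longrightarrow\infty.$$
So $y$ lies on one of the hyperplanes $b_{i,j}^\perp$ with $a_i=\sigma$. Finitely many hyperplanes cover an open subset of $\rho^\perp$ only if one of them is $\rho^\perp$. Hence some such $b_{i,j}$ is parallel to $\rho$. It follows that at least $(n-1)!/s$ terms have $a_i=\sigma$.
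\end{proof}

\section{Faces of the Birkhoff polytope and Littlewood--Richardson coefficients}\label{secapp}

We give two further applications, both of which use the freedom to vary the margins. A face of $B_n$ is obtained by forcing a set $Z$ of entries to be zero.

\begin{cor}\label{faces}
The Ehrhart polynomial and the volume of the face given by $Z$ can be computed in time $(2+|Z|/n)^{O(n)}$. If the rows and the columns are each divided into at most $k$ classes and $Z$ is a union of the resulting rectangles, they can also be computed in time $(2k)^{O(n)}$.
\end{cor}

\begin{proof}
The number of lattice points in the $t$-th dilation of the face is the coefficient of $\x^{tb}$ in
$$\prod_{e\in Z}(1-x_{e^-}/x_{e^+})\cdot\prod_{\text{all }e}(1-x_{e^-}/x_{e^+})^{-1}.$$
The first product and all its partial products have at most $\prod_v(1+\deg_Zv)\le(1+|Z|/n)^{2n}$ terms. Each term asks for one count of unrestricted tables, which Theorem \ref{time} provides. Then interpolate in $t$.

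For the second bound, apply Theorem \ref{gen} to each component of the graph of allowed entries, with $\Omega\le(2k)^{2n}$.
\end{proof}

In particular the time is $2^{O(n)}$ for all faces with $O(n)$ forced zeros. These include the facets treated in \cite{DLY} and the zero-diagonal face treated in \cite{JXZZ}.

The second application uses the complete network, which has a homogeneous partition with one block. There the number of lattice points of $P(-a)$ is Kostant's partition function $\mathcal P(a)$ of type $A_{N-1}$. Earlier algorithms for $\mathcal P$ are given in \cite{BDV,LM}, and Cochet \cite{Coc} computes multiplicities from it.

\begin{cor}
Kostant's partition function, and the Kostka numbers and Littlewood--Richardson coefficients of $GL_N$, can be computed from binary input in time $2^{O(N)}L^{O(1)}$.
\end{cor}

\begin{proof}
For $\mathcal P$ this is Theorem \ref{gen}. Let $\rho=(N-1,\dots,1,0)$ and $|\lambda|+|\mu|=|\nu|$. Steinberg's formula \cite[\S24]{Hum} states that
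$$c_{\lambda\mu}^\nu=\sum_{\pi,\pi'\in S_N}\sgn(\pi)\sgn(\pi')\,\mathcal P(-b^{\pi,\pi'}),$$
where $b^{\pi,\pi'}_v=(\nu+2\rho)_v-(\lambda+\rho)_{\pi(v)}-(\mu+\rho)_{\pi'(v)}$.

Use perturbation (a) for all these vectors. By \eqref{loc}, $\varphi_S$ depends on $b$ only through its restriction to $S$. For sets $S,U,U'$ of equal size, define
$$\psi_{S,U,U'}=\sum_{\pi:S\to U}\ \sum_{\pi':S\to U'}\sgn(\pi)\sgn(\pi')\,\varphi_S^{\pi,\pi'}.$$
The sums run over bijections, and signs are taken relative to the increasing bijection. Then $c^\nu_{\lambda\mu}=\psi_{V,V,V}(1)$.

In \eqref{loc}, the exponent $\gamma$ and the admissibility of $(A,B)$ depend on $b$ only through $b(B)$. This number is determined by $B$, $\pi(B)$ and $\pi'(B)$. The sign of $\pi$ is the product of the signs of its restrictions to $A$ and $B$ and a sign determined by $A,B,\pi(A),\pi(B)$. The same holds for $\pi'$. So the $\psi$'s satisfy \eqref{loc} with additional signed sums over the sets $\pi(B)\subseteq U$ and $\pi'(B)\subseteq U'$.

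This recursion has at most $27^N$ terms in all. The answer is nonnegative and has $L^{O(1)}$ bits, so the proof of Theorem \ref{gen} applies. For Kostka numbers, use Kostant's multiplicity formula \cite[\S24]{Hum}, which has the same form with one permutation.
\end{proof}

Two questions remain open here. First, Theorem \ref{lower}(1) uses unequal margins, so it gives no lower bound for $\vol(B_n)$ alone. We do not know whether that number can be computed in time $2^{o(n)}$. Second, for an arbitrary face Corollary \ref{faces} gives only $2^{O(n\log n)}$, and the proof of Theorem \ref{lower}(2) needs weights other than $0$ and $1$. We do not know whether the volume of every face of $B_n$ can be computed in single exponential time.

\end{document}
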